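# A short proof of Pesin's entropy formula on attractors with continuous invariant splittings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bai, Lin and Tian constructed ergodic measures satisfying Pesin's entropy formula on $C^1$ attractors whose invariant splitting is continuous but need not be dominated. We give a short proof of a slightly stronger form of their main theorem. It uses only calculus and textbook ergodic theory.

## 1. Introduction

Let $f$ be a $C^1$ diffeomorphism of a compact Riemannian manifold $M$. Let $U$ be open with $f(\overline U)\subset U$, and put $\Lambda=\bigcap_{n\ge0}f^n(U)$. Let $T_{\overline U}M=E\oplus F$ be a continuous $Df$-invariant splitting into nonzero bundles. On $\overline U$ define
$$
u_n=-\log\|(Df^n|_F)^{-1}\|,\qquad s_n=\log\|Df^n|_E\|,\qquad \psi=\log|\det Df|_F| .
$$
Put $\lambda_F^{\min}=\liminf u_n/n$ and $\lambda_E^{\max}=\limsup s_n/n$, and write $S_n\varphi=\sum_{j=0}^{n-1}\varphi\circ f^j$.

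The following is the main theorem of [BLT].

**Theorem A (Bai–Lin–Tian).** *Let $a\ge0$, $0<\lambda<1$ and $p\ge1$. Let $\Delta$ be the set of $x\in U$ with $\sum_{j<n}(s_p-u_p)(f^{jp}x)\le n\log\lambda$ for all $n\ge1$. Assume one of the following.*

1. *$s_p\le ap$ on $\Lambda$, and $\liminf_n\frac1n\sum_{j<n}u_p(f^{jp}x)>ap$ on a subset of $\Delta$ of positive volume.*
2. *$\liminf_n\frac1n\sum_{j<n}\min\{u_p-ap,\ ap-s_p\}(f^{jp}x)>0$ on a subset of $\Delta$ of positive volume.*

*Then there is an ergodic invariant probability $\mu$ on $\Lambda$ with*
$$
h_\mu(f)\ge\int\psi\,d\mu\qquad\text{and}\qquad \lambda_F^{\min}>a\ge\lambda_E^{\max}\quad\mu\text{-a.e.}
$$
*In case 2 the last inequality is strict.*

For $a=0$, Ruelle's inequality turns the entropy bound into Pesin's formula. In Section 6 we deduce both cases from one statement.

**Theorem 1.** *Let $\varphi\le u_1$ be a continuous function on $\overline U$. Suppose that, on a subset of $U$ of positive volume,*
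$$
\text{(i)}\ \ \liminf_n\tfrac1nS_n(u_1-s_1)>0,\qquad\qquad\text{(ii)}\ \ \limsup_n\tfrac1nS_n\varphi>0 .
$$
*Then there is an ergodic invariant probability $\mu$ on $\Lambda$ with $\int\varphi\,d\mu>0$ and $h_\mu(f)\ge\int\psi\,d\mu$.*

### Previous results

For smoother maps with a dominated splitting and $E$ uniformly contracted, SRB measures were constructed from nonuniform expansion in [ABV] and [ADLP]. Mi, Cao and Yang [MCY] treated $C^2$ maps with Hölder, non-dominated splittings. Ben Ovadia and Burguet [BB] need no splitting, but require high smoothness.

In the $C^1$ dominated case, [CCE] proved the entropy inequality for physical-like measures. Burguet and Yang [BY], following [Bu], obtained it together with positive exponents along $F$.

The only earlier proof of Theorem A that I know is [BLT, §§2–3], which extends the method of [BY]. It averages over Følner sets of times and proves a Gibbs estimate by an induction over blocks of times at two scales. That induction needs a cone lemma for geodesic chords and a dichotomy for pairs of discs. The proof also needs a separate argument for the exponents and an entropy computation with iterated limits.

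### What is new

The proof below needs none of these steps. We push forward the volume of a disc and take an ordinary Cesàro limit. If the entropy inequality failed, the Shannon–McMillan–Breiman theorem would give **one open set $G$ and one length $L$** such that each visit to $G$ at a hyperbolic time costs a factor of about $e^{-\gamma L}$ in volume. A union bound then shows that frequent visits are exponentially rare, which contradicts the choice of $G$.

The lack of domination causes trouble between consecutive hyperbolic times. We handle it with Mañé's return-time partition [Ma]. Its atoms are so small that the Lipschitz constant of $f$ is the only estimate needed between these times (Lemma 4).

Theorem 1 also gains a little generality. It has an upper limit in (ii), and $E$ enters only through (i). The basin-covering theorems and the examples in [BLT] are separate results and are not treated here.

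Several ingredients are borrowed. Hyperbolic times and the measure $\eta$ of Section 3 come from [ABV], and the slope estimate (3) from [MCY]. The Borel–Cantelli step and the packing argument for (6) are as in [BY]. The union bound is in the spirit of mean porosity [KR]. All of these are proved below.

### Standard facts used

We use Birkhoff's theorem, Kac's lemma and the ergodic decomposition $\mu=\int\mu_z\,d\mu(z)$ of an invariant probability. We also use the following form of the Shannon–McMillan–Breiman theorem. Let $\mathcal P$ be a countable partition of finite $\mu$-entropy, and let $\mathcal P_L(z)$ be the atom of $\mathcal P_L=\bigvee_{j=0}^{L-1}f^{-j}\mathcal P$ containing $z$. Then
$$
\lim_{L\to\infty}-\tfrac1L\log\mu(\mathcal P_L(z))\le h_{\mu_z}(f)\qquad\text{for $\mu$-a.e. }z. \tag{SMB}
$$
The usual statement [VO, Chapter 9] says that the limit exists, is invariant, and has integral $h_\mu(f,\mathcal P)$. To get (SMB), apply this and Jacobs' formula $h_\mu(f)=\int h_{\mu_z}(f)\,d\mu$ to the normalized restriction of $\mu$ to the invariant set where (SMB) fails.

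## 2. A disc and its hyperbolic times

Assume the hypotheses of Theorem 1 and put $\chi=u_1-s_1$. A countable decomposition gives $c>0$, $C_0\ge0$ and a Borel set $X\subset U$ of positive volume on which
$$
S_n\chi\ge2cn-C_0\ \text{ for all }n\ge0,\qquad \limsup_n\tfrac1nS_n\varphi>4c. \tag{1}
$$

A subspace of $T_wM$ complementary to $E(w)$ is the graph of a linear map $F(w)\to E(w)$. Call the norm of this map the *slope* of the subspace. Since the splitting is invariant, $D_wf$ multiplies slopes by at most $e^{-\chi(w)}$.

Let $\pi_w$ be $\exp_w^{-1}$ followed by the orthogonal projection onto $F(w)$. By compactness, continuity and $\varphi\le u_1$, there is $\delta>0$, less than the injectivity radius, with the following property. If $w,w'\in\overline U$, $d(w,w')\le\delta$, and $v$ lies in a subspace of $T_{w'}M$ of slope at most $\delta$, then
$$
\begin{gathered}
|\varphi(w)-\varphi(w')|\le c,\qquad |\chi(w)-\chi(w')|\le c,\\
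|Df\,v|\ge e^{\varphi(w)-c}|v|,\qquad \tfrac12|v|\le|D\pi_w\,v|\le2|v|.
\end{gathered}\tag{2}
$$

Take a density point $x_0\in X$ and foliate a small chart around it by discs parallel to $F(x_0)$. Fubini's theorem gives a smooth open disc $D\subset U$, whose tangent spaces have slope at most $\delta e^{-C_0}$, and a compact set $A\subset D\cap X$ of positive volume in $D$. Put $T_j(y)=Df^j(T_yD)$. By (1) and (2), for $x\in A$ and $y\in D$,
$$
d(f^ix,f^iy)\le\delta\ \text{ for }0\le i<j\quad\Longrightarrow\quad\operatorname{slope}T_j(y)\le\delta e^{-cj}. \tag{3}
$$

All the geometry takes place on $D$. Pull back the Riemannian metric by $f^n|_D$, and write $\ell_n$, $d_n$, $B_n(x,\cdot)$ and $\operatorname{vol}_n$ for the resulting length, distance, open balls and volume on $D$. With $\kappa=\max\{2,\sup\|Df\|\}$ we have
$$
d(f^nx,f^ny)\le d_n(x,y),\qquad d_{n+1}\le\kappa\,d_n .
$$
Fix $0<r\le\delta/8$ so that the $8r$-neighbourhood of $A$ in $(D,d_0)$ has compact closure in $D$.

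Call $n\ge0$ an *$\alpha$-time* for $x$ if $S_{n-j}\varphi(f^jx)\ge\alpha(n-j)$ for all $0\le j\le n$. We call $2c$-times *good*. The time $0$ is always good.

**Lemma 2.** *There is a constant $C_1$, and for each $\varepsilon>0$ a constant $C_\varepsilon$, such that the following holds. If $n$ is good for $x\in A$, $0\le m\le n$ and $y\in B_n(x,2r)$, then:*

- **(a)** $d_m(x,y)\le e^{-c(n-m)}d_n(x,y)$.
- **(b)** $d_n(x,y)\le2\,d(f^nx,f^ny)$, *and* $C_1^{-1}\le\operatorname{vol}_nB_n(x,r/2)\le\operatorname{vol}_nB_n(x,2r)\le C_1$.
- **(c)** $\left|\log\frac{d\operatorname{vol}_n}{d\operatorname{vol}_m}(y)-S_{n-m}\psi(f^mx)\right|\le\varepsilon(n-m)+C_\varepsilon$.

*Proof.* (a) We prove this for all $y\in B_n(x,8r)$. Let $\omega$ be a path in $D$ starting at $x$ with $\ell_n(\omega)<8r$. Let $\omega'$ be its longest initial segment with $\ell_j(\omega')\le8r$ for all $j\le n$. By (3) and (2),
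$$\ell_{j+1}(\omega')\ge e^{\varphi(f^jx)-c}\,\ell_j(\omega')\qquad(j<n).$$
As $n$ is good, $\ell_j(\omega')\le e^{-c(n-j)}\ell_n(\omega')<8r$ for all $j\le n$. Hence $\omega'=\omega$, and (a) follows.

(b) By (a), (3) and (2), the map $\pi=\pi_{f^nx}\circ f^n:B_n(x,8r)\to F(f^nx)$ is a local diffeomorphism that changes $\ell_n$-lengths by a factor between $\frac12$ and $2$. Closed $d_n$-balls about $x$ of radius less than $8r$ are compact, by (a) with $m=0$ and the choice of $r$.

Let $\xi\in F(f^nx)$ with $|\xi|<4r$. The lift from $x$ of the segment $[0,\xi]$ has length at most $2|\xi|$. It therefore stays in such a compact ball and continues to the end of the segment. Its endpoint $\sigma(\xi)$ depends continuously on $\xi$, so $\sigma$ is a $C^1$ inverse branch of $\pi$ on $\{|\xi|<4r\}$.

A path from $x$ of $\ell_n$-length less than $2r$ projects into $\{|\xi|<4r\}$. Uniqueness of lifts thus gives $y=\sigma(\pi y)$ for $y\in B_n(x,2r)$. Hence $d_n(x,y)\le2|\pi y|\le2\,d(f^nx,f^ny)$, and
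$$
\sigma\{|\xi|<r/4\}\subset B_n(x,r/2)\subset B_n(x,2r)\subset\sigma\{|\xi|<4r\}.
$$
The volume bounds follow because $\sigma$ is injective, with Jacobian between $2^{-\dim D}$ and $2^{\dim D}$.

(c) The logarithm equals $\sum_{j=m}^{n-1}\log|\det Df|_{T_j(y)}|$. By (a) and (3), $d(f^jx,f^jy)\le\delta e^{-c(n-j)}$ and $T_j(y)$ has slope at most $\delta e^{-cj}$. By uniform continuity, the $j$-th term is within $\varepsilon$ of $\psi(f^jx)$ unless $j$ or $n-j$ is below a bound depending only on $\varepsilon$. The exceptional terms contribute a bounded error. ∎

## 3. The measure and the partition

Let $A_n=\{x\in A:S_n\varphi(x)\ge4cn\}$. By (1), each point of $A$ lies in infinitely many $A_n$. By the Borel–Cantelli lemma,
$$
\operatorname{vol}_0A_n\ge n^{-2} \tag{4}
$$
for infinitely many $n$. For these $n$, let $\nu_n$ be the normalized restriction of $\operatorname{vol}_0$ to $A_n$, and define measures
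$$
\begin{aligned}
\mu_n(G)&=\frac1n\int\#\{1\le j\le n: f^jx\in G\}\,d\nu_n(x),\\
\eta_n(G)&=\frac1n\int\#\{1\le j\le n: f^jx\in G,\ j\text{ is a $3c$-time for }x\}\,d\nu_n(x).
\end{aligned}
$$

For $x\in A_n$, the running maximum of $j\mapsto S_j\varphi(x)-3cj$ climbs from $0$ to at least $cn$ during $[0,n]$. It increases only at $3c$-times, each time by at most $\|\varphi\|_\infty$. So $\eta_n$ has mass at least $c/\|\varphi\|_\infty$. (This is Pliss's lemma.)

Pass to a subsequence along which $\mu_n\to\mu$ and $\eta_n\to\eta$ weakly. Then $0\ne\eta\le\mu$. The probability $\mu$ is invariant and carried by $\overline U$, hence by $\Lambda$.

For each $k\ge1$, the compact set $f^k\{w\in\overline U:S_k\varphi(w)\ge3ck\}$ carries all of $\eta_n$ except a mass of at most $k/n$. So $\eta$ is carried by the intersection of these sets, which is
$$
H=\{z\in\Lambda: S_k\varphi(f^{-k}z)\ge3ck\ \text{ for all }k\ge1\}.
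$$
Birkhoff's theorem for $f^{-1}$ gives $\int\varphi\,d\mu_z\ge3c$ for $\eta$-a.e. $z$. Theorem 1 therefore follows from the next statement.

**Proposition 3.** *For $\eta$-a.e. $z$ we have $h_{\mu_z}(f)\ge\int\psi\,d\mu_z$.*

We now build Mañé's partition. Let $\tau(z)$ be the first return time to $H$ for $z\in H$, and put $\tau=0$ on $\Lambda\setminus H$. By Kac's lemma, $\int\tau\,d\mu\le1$. Cut each level set $\{\tau=t\}$ into $O(\kappa^{t\dim M})$ Borel pieces of diameter less than $\frac r4\kappa^{-t}$. Together with the null set $\{\tau=\infty\}$, these pieces form a countable partition $\mathcal P$ of $\Lambda$.

The partition into level sets of $\tau$ has finite entropy because $\tau$ is integrable. Cutting adds at most $O(1+\int\tau\,d\mu)$. So $\mathcal P$ has finite $\mu$-entropy.

For $L\ge1$ and $z\in H\cap f^{-L}H$, put
$$
W_L(z)=\Big\{w\in U: d(f^jw,f^jz)<\tfrac r4\,\kappa^{-\tau(f^jz)}\ \text{ for }0\le j<L\Big\}.
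$$
This is an open set containing $\mathcal P_L(z)$.

**Lemma 4.** *Let $z\in H\cap f^{-L}H$. Suppose that $m$ is good for $x\in A$ and that $f^mx\in W_L(z)$. Then $m+L$ is good for $x$, and*
$$
B_m(x,2r)\cap f^{-m}W_L(z)\subset B_{m+L}(x,r).
$$

*Proof.* Let $0=t_0<\dots<t_k=L$ be the times $t\in[0,L]$ with $f^tz\in H$. For $0\le j\le t_i$, (2) and the definition of $H$ give
$$
S_{t_i-j}\varphi(f^{m+j}x)\ge S_{t_i-j}\varphi(f^jz)-c(t_i-j)\ge2c(t_i-j).
$$
Since $m$ is good for $x$, so is each $m+t_i$.

Let $y\in B_m(x,2r)\cap f^{-m}W_L(z)$. Suppose that $i<k$ and $d_{m+t_i}(x,y)<2r$, as is the case for $i=0$. Lemma 2(b) and the definition of $W_L(z)$ give
$$
d_{m+t_i}(x,y)\le2\,d(f^{m+t_i}x,f^{m+t_i}y)<r\,\kappa^{-(t_{i+1}-t_i)}.
$$
Hence $d_{m+t_{i+1}}(x,y)<r$. Induction on $i$ finishes the proof. ∎

## 4. Thin sets are rarely visited

Call an open set $G\subset U$ *$(L,\gamma)$-thin* if there is a real number $b$ such that:

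- $G$ is covered by at most $e^{bL}$ sets $W_L(z)$ with $z\in H\cap f^{-L}H$;
- $S_L\psi\ge(b+\gamma)L$ on $G$.

**Lemma 5.** *For all $\gamma,\theta>0$ there is $L_0$ with the following property. Let $L\ge L_0$ and let $G$ be $(L,\gamma)$-thin. Let $Z_n$ be the set of $x\in A$ that have at least $\theta n$ good times $m\le n$ with $f^mx\in G$. Then $\operatorname{vol}_0Z_n\to0$ exponentially fast.*

*Proof.* Put $\varepsilon=\gamma\theta/4$. Fix times $0\le m_1<\dots<m_k\le n$ that are congruent modulo $L$. Let $Y$ be the set of $x\in A$ such that, for every $i$, the time $m_i$ is good and $f^{m_i}x\in G$. We first bound $\operatorname{vol}_0Y$, and may assume $Y\neq\emptyset$.

By Lemma 4, all the times
$$
0\le m_1<m_1+L\le m_2<m_2+L\le\dots\le m_k<m_k+L
$$
are good for every point of $Y$. For each time $t$ in this list, put
$$
V(t)=\sup_{x\in Y}\operatorname{vol}_t\big(Y\cap B_t(x,r)\big)\le C_1 .
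$$

*Each visit costs volume.* For $m=m_i$ we claim that
$$
V(m)\le e^{-\gamma L+\varepsilon L+C_\varepsilon}\,V(m+L). \tag{5}
$$
For $x\in Y$, the set $Y\cap B_m(x,r)$ is a union of at most $e^{bL}$ pieces of the form $Y\cap B_m(x,r)\cap f^{-m}W_L(z)$. If $y$ is a point of a piece, that piece lies in $B_m(y,2r)$, and hence in $B_{m+L}(y,r)$ by Lemma 4. By Lemma 2(c), its $\operatorname{vol}_m$ is at most $e^{-(b+\gamma)L+\varepsilon L+C_\varepsilon}V(m+L)$. Summing over the pieces gives (5).

*Little is regained between visits.* For times $t\le t'$ in the list we claim that
$$
V(t)\le C_1^2\,e^{2\varepsilon(t'-t)+2C_\varepsilon}\,V(t'). \tag{6}
$$
For $x\in Y$, take a maximal family of points $y_j\in Y\cap B_t(x,r)$ at mutual $d_{t'}$-distance at least $r$. The balls $B_{t'}(y_j,r)$ cover $Y\cap B_t(x,r)$. By Lemma 2(c) and (b),
$$
\frac{\operatorname{vol}_t(Y\cap B_{t'}(y_j,r))}{\operatorname{vol}_tB_{t'}(y_j,r/2)}
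\le e^{2\varepsilon(t'-t)+2C_\varepsilon}\,\frac{\operatorname{vol}_{t'}(Y\cap B_{t'}(y_j,r))}{\operatorname{vol}_{t'}B_{t'}(y_j,r/2)}
\le C_1e^{2\varepsilon(t'-t)+2C_\varepsilon}\,V(t').
$$
The balls $B_{t'}(y_j,r/2)$ are disjoint, and they lie in $B_t(x,2r)$ by Lemma 2(a). So the denominators on the left sum to at most $C_1$, which gives (6).

*Union bound.* Apply (6) and (5) alternately along the list. With $C_2=C_1^2e^{3C_\varepsilon}$ we get
$$
V(0)\le C_1\,(C_2e^{-\gamma L})^k\,e^{2\varepsilon(n+L)}.
$$
The compact set $A$ is covered by a fixed number $N$ of sets of $d_0$-diameter less than $r$, so $\operatorname{vol}_0Y\le N\,V(0)$.

By the pigeonhole principle, each point of $Z_n$ belongs to such a set $Y$ with $k=\lceil\theta n/L\rceil$. There are at most $L\,2^{n/L+1}$ choices of $(m_1,\dots,m_k)$. Once $L$ is so large that $C_2e^{-\gamma L}\le1$, it follows that
$$
\limsup_{n\to\infty}\frac1n\log\operatorname{vol}_0Z_n\le\frac{\log2+\theta\log C_2}{L}-\gamma\theta+2\varepsilon .
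$$
Since $2\varepsilon=\gamma\theta/2$ and $C_2$ depends on neither $L$ nor $G$, this is negative for all large $L$. ∎

## 5. Proof of Proposition 3

Suppose that $h_{\mu_z}(f)<\int\psi\,d\mu_z$ on a set of positive $\eta$-measure. Since $\eta\le\mu$, both (SMB) and Birkhoff's theorem hold $\eta$-almost everywhere. A countable decomposition then gives numbers $b$, $\gamma>0$, $L_1$ and a Borel set $K\subset H$ with $\eta(K)>0$ such that
$$
\mu(\mathcal P_L(z))\ge e^{-bL},\qquad S_L\psi(z)>(b+\gamma)L\qquad(z\in K,\ L\ge L_1). \tag{7}
$$

Put $K_L=K\cap f^{-L}H$. By Birkhoff's theorem and dominated convergence, the Cesàro means of the sequence $\eta(K_L)$ tend to
$$
3\theta:=\int_K\mu_z(H)\,d\eta(z).
$$
This number is positive, since $\mu_z(H)>0$ for $\mu$-a.e. $z\in H$. So we can fix $L\ge\max\{L_0(\gamma,\theta),L_1\}$ with $\eta(K_L)>2\theta$.

By (7), $K_L$ meets at most $e^{bL}$ atoms of $\mathcal P_L$. Choose one point $z_i\in K_L$ in each of them, and put
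$$
G=\{w\in U: S_L\psi(w)>(b+\gamma)L\}\cap\bigcup_iW_L(z_i).
$$
This set is open and $(L,\gamma)$-thin, and it contains $K_L$.

Every $3c$-time is good, so the definition of $\eta_n$ and (4) give
$$
\eta_n(G)\le\theta+\nu_n(Z_n)\le\theta+n^2\operatorname{vol}_0Z_n .
$$
Since $G$ is open, Lemma 5 now yields
$$
2\theta<\eta(G)\le\liminf_n\eta_n(G)\le\theta,
$$
a contradiction. This proves Proposition 3, and with it Theorem 1. ∎

## 6. Proof of Theorem A

Apply Theorem 1 to $f^p$, with the same $U$, $\Lambda$ and splitting. Take $\varphi=u_p-ap$ in case 1 and $\varphi=\min\{u_p-ap,\ ap-s_p\}$ in case 2. Since $a\ge0$, we have $\varphi\le u_p$. Condition (i) holds on $\Delta$, and (ii) holds on a subset of $\Delta$ of positive volume by assumption. We obtain an $f^p$-ergodic probability $\nu$ on $\Lambda$ with
$$
\int\varphi\,d\nu>0,\qquad h_\nu(f^p)\ge\int S_p\psi\,d\nu .
$$
The measure $\mu=\frac1p\sum_{i=0}^{p-1}f^i_*\nu$ is $f$-ergodic, and
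$$
h_\mu(f)=\tfrac1p\,h_\nu(f^p)\ge\int\psi\,d\mu .
$$

The sequence $(u_n)$ is superadditive along orbits and $(s_n)$ is subadditive. So Birkhoff's theorem gives, $\nu$-almost everywhere,
$$
\lambda_F^{\min}\ge\frac1p\int u_p\,d\nu>a,\qquad \lambda_E^{\max}\le\frac1p\int s_p\,d\nu .
$$
In case 1 the last quantity is at most $a$, because $s_p\le ap$ on $\Lambda$. In case 2 it is less than $a$, because $s_p\le ap-\varphi$. Both exponents are $f$-invariant functions, so these bounds hold $\mu$-almost everywhere. ∎

**Remark.** In case 2 we have $u_p-s_p\ge2\varphi$, so (i) holds without assuming $x\in\Delta$. The same argument therefore proves [BLT, Theorem B(1)] directly.
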